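\documentclass{article}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\kl}[2]{\operatorname{D}(#1\,\|\,#2)}
\newcommand{\FI}[2]{\operatorname{FI}(#1\,\|\,#2)}
\newcommand{\GI}[2]{\operatorname{G}(#1\,\|\,#2)}
\DeclareMathOperator{\Ent}{Ent}
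\DeclareMathOperator{\LSI}{LSI}
\DeclareMathOperator{\DTC}{DTC}

\title{Log-Sobolev decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarantees for sampling from a multimodal distribution usually assume that it is a mixture of components satisfying a log-Sobolev inequality. We show that such a decomposition always exists. For any $C>0$, every sufficiently regular probability measure $\pi$ on $\RR^d$ is a mixture of measures with log-Sobolev constant at most $C$ whose average Fisher information relative to $\pi$ is $\tilde O(d/C)$. This describes the measures of small relative Fisher information for an arbitrary smooth target, and gives a converse to the reweighted log-Sobolev inequality of Niles-Weed. On product spaces, it strengthens the concentration property in Austin's decomposition theorem to approximate tensorization of entropy. We also prove that a measure satisfies a defective log-Sobolev inequality if and only if it is a finite mixture of measures satisfying tight ones, with bounds that do not depend on the dimension.
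\end{abstract}

\section{Introduction}
The log-Sobolev inequality is the standard certificate that a probability measure $\pi=e^{-V}\rd x$ on $\RR^d$ has a single mode. It compares relative entropy with relative Fisher information:
\begin{equation}\label{eq:intro_lsi}
\kl{\mu}{\pi}\le C\,\FI{\mu}{\pi}:=C\int\bigl|\nabla\sqrt{\rd\mu/\rd\pi}\bigr|^2\dd\pi\qquad\forall\mu\in\cP(\RR^d)\,.
\end{equation}
When it holds, the Langevin diffusion $\rd X_t=-\nabla V(X_t)\dd t+\sqrt2\dd B_t$ equilibrates on the time scale $C$. When it fails, a discretization of the diffusion still reaches a law $\mu$ with $\FI\mu\pi\le\ep$ in polynomial time, provided that $V$ is smooth~\cite{BCESZ,CW}.

Niles-Weed~\cite{NW} asked what such a bound says about $\mu$, and gave an answer when $\pi$ is a mixture of measures $\pi_1,\dots,\pi_m$ that each satisfy~\eqref{eq:intro_lsi}. In that case
\begin{equation}\label{eq:intro_rw}
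\inf_{\tilde\pi\in\cC}\kl{\mu}{\tilde\pi}\le C\,\FI\mu\pi\qquad\forall\mu\in\cP(\RR^d)\,,
\end{equation}
where $\cC$ is the convex hull of the components. Thus $\mu$ is correct except for the weights of the modes. The same mixture hypothesis underlies much of the theory of multimodal sampling, but it has been verified only for special families. Two questions remain. What does small Fisher information mean for a target that comes with no decomposition? And is mixture structure the only possible reason for an inequality like~\eqref{eq:intro_rw}?

We answer both questions by constructing the decomposition. It is easy to cut a measure into tiny pieces with good log-Sobolev constants, but the dynamics leave such pieces at once. A piece deserves to be called a mode only if it is also nearly stationary, that is, if its own Fisher information relative to $\pi$ is small. Theorem~\ref{thm:main} shows that the two requirements can always be met together. For every $C>0$ we can write $\pi=\int\nu\,w(\rd\nu)$, where each component $\nu$ satisfies~\eqref{eq:intro_lsi} with constant $C$ and
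\begin{equation}\label{eq:intro_main}
C\int\FI\nu\pi\,w(\rd\nu)\le\int\kl\nu\pi\,w(\rd\nu)\le d\log(\beta\sigma^2)\,.
\end{equation}
Here $\sigma^2$ is the variance of $\pi$ per coordinate, and $\beta\ge4/C$ is any upper bound on $d^{-1}\int|\nabla V|^2\dd\pi$, for example a Lipschitz constant of $\nabla V$. The theorem and its proof have three consequences.

\begin{enumerate}
\item \emph{Fisher information for an arbitrary target.} Take $C=\sqrt{d/\ep}$. Every $\mu$ with $\FI\mu\pi\le\ep$ is within $\sqrt{d\ep}$, in relative entropy, of a reweighting of this one decomposition. The corresponding pieces of $\mu$ have average Fisher information $\tilde O(\sqrt{d\ep})$, even if $\mu$ is nearly singular to $\pi$ (Theorem~\ref{thm:meta}).
\item \emph{A converse.} If \eqref{eq:intro_rw} holds for the convex hull of any $m$ measures whatever, then $\pi$ is a mixture of measures with log-Sobolev constant $2C$ in which the component label carries at most $2\log m$ nats of information (Theorem~\ref{thm:converse}).
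\item \emph{Product spaces.} Every measure on a finite product space is a mixture of measures satisfying approximate tensorization of entropy with constant $2$, and the label carries at most twice the dual total correlation (Theorem~\ref{thm:product}). The decomposition behind Austin's proof of the weak Pinsker conjecture~\cite{Austin18} has a comparable size, but its components are only shown to concentrate at macroscopic scale.
\end{enumerate}

These mixtures are small in the sense of information. Our last result, Theorem~\ref{thm:finite}, gives an exact mixture with a bounded number of terms. It says that the defective inequality
\[
\kl\mu\pi\le C\,\FI\mu\pi+D
\]
forces $\pi$ to be a mixture of $e^{O(1+D)}$ measures with log-Sobolev constant $O(C(1+D)^2)$. For an example, let $\pi$ be any mixture of Gaussians $\cN(y,I)$ with $|y|\le R$, where $R\ge1$. Its log-Sobolev constant can be of order $e^{\Theta(R^2)}$~\cite{CCN}, and grouping nearby means produces a number of clusters exponential in $d$. Nevertheless, in every dimension, $\pi$ is exactly a mixture of $e^{O(R^2)}$ measures with log-Sobolev constant $O(R^4)$.

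All of these are existence theorems. We do not give an efficient algorithm for finding the components.

\section{Preliminaries and prior work}\label{sec:prelim}
Except where we say otherwise, the target satisfies the following mild condition.
\begin{assumption}\label{assume:main}
The probability measure $\pi=e^{-V}\rd x$ has $V\in C^1(\RR^d)$ and $\int(|x|^2+|\nabla V|^2)\dd\pi<\infty$.
\end{assumption}

Let $\cE(g,g')=\int\langle\nabla g,\nabla g'\rangle\dd\pi$ be the Dirichlet form on $H^1(\pi)$, let $\cL$ be its generator, and write $\cE(g)=\cE(g,g)$. As in~\cite{NW}, $\FI\mu\pi=\cE(\sqrt f)$ if $\mu=f\pi$ with $\sqrt f\in H^1(\pi)$, and $\FI\mu\pi=\infty$ otherwise. Because $V$ is locally bounded, $C_c^\infty$ is dense in $H^1(\pi)$. By Rellich's theorem, a sequence bounded in both $H^1(\pi)$ and $L^\infty$ has a subsequence converging almost everywhere and in $L^2(\pi)$.

\begin{definition}
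An absolutely continuous probability measure $\nu$ satisfies $\LSI(C)$ if $\Ent_\nu(g^2)\le C\int|\nabla g|^2\dd\nu$ for all bounded Lipschitz $g$.
\end{definition}
By dominated convergence, it is enough to check this on a countable $C^1$-dense subset of $C_c^\infty$. We use three standard facts~\cite[Section~5.1]{BGL}. First, $\LSI(C)$ implies the Poincar\'e inequality with constant $C/2$. Second, multiplying the density by a function with values in $[a,b]$ and renormalizing multiplies the constant by at most $b/a$ (Holley--Stroock). Third, for every $c\in\RR$ we have Rothaus's inequality
\begin{equation}\label{eq:rothaus}
\Ent_\nu(g^2)\le\Ent_\nu\bigl((g-c)^2\bigr)+2\int(g-c)^2\dd\nu\,.
\end{equation}

\begin{definition}
A \emph{decomposition} of $\pi$ is a Borel probability measure $w$ on $\cP(\RR^d)$ with $\int\nu\,w(\rd\nu)=\pi$. Its \emph{information} and its \emph{energy} are
\[
I(w):=\int\kl\nu\pi\,w(\rd\nu)\,,\qquad J(w):=\int\FI\nu\pi\,w(\rd\nu)\,.
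\]
\end{definition}
If $\Theta\sim w$ and $X\sim\Theta$, then $I(w)$ is the mutual information between $\Theta$ and $X$. It is at most $\log m$ for a mixture of $m$ components. When the components are absolutely continuous, we write $f_\nu=\rd\nu/\rd\pi$ and choose versions of $f_\nu(x)$ and of its gradient that are jointly measurable in $(\nu,x)$.

We need four elementary computations.

\paragraph{Localization.} Suppose that $J(w)<\infty$, and put $e(x):=\int|\nabla\sqrt{f_\nu}(x)|^2\,w(\rd\nu)$, so that $J(w)=\int e\dd\pi$. Almost everywhere $\int f_\nu\,w(\rd\nu)=1$ and hence $\int\nabla f_\nu\,w(\rd\nu)=0$. Expanding the square gives, for $g\in H^1_{\mathrm{loc}}$,
\begin{equation}\label{eq:ims}
\int\bigl|\nabla(g\sqrt{f_\nu})\bigr|^2\,w(\rd\nu)=|\nabla g|^2+g^2e\qquad\text{a.e.}
\end{equation}

\paragraph{Splitting.} Let $g$ be Lipschitz with $\sup g^2<1$ and $t:=\int g^2\dd\nu>0$. To \emph{split $\nu$ along $g$} is to write $\nu=t\nu'+(1-t)\nu''$ with $\nu'\propto g^2\nu$ and $\nu''\propto(1-g^2)\nu$. The same expansion and the chain rule for entropy give
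\begin{align}
t\,\FI{\nu'}\pi+(1-t)\,\FI{\nu''}\pi&=\FI\nu\pi+\int\frac{|\nabla g|^2}{1-g^2}\dd\nu\,,\label{eq:split_fi}\\
t\,\kl{\nu'}\pi+(1-t)\,\kl{\nu''}\pi&=\kl\nu\pi+\Ent_\nu(g^2)+\Ent_\nu(1-g^2)\,.\label{eq:split_kl}
\end{align}

\paragraph{Reweighting.} Given $\mu=f\pi$ and a decomposition $w$, follow~\cite{NW} and set
\begin{equation}\label{eq:weights}
t_\nu:=\int f\dd\nu\,,\qquad\lambda_\mu(\rd\nu):=t_\nu\,w(\rd\nu)\,,\qquad\mu_\nu:=f\nu/t_\nu\,.
\end{equation}
Then $\mu=\int\mu_\nu\,\lambda_\mu(\rd\nu)$ and
\begin{equation}\label{eq:chain}
\kl\mu\pi=\kl{\lambda_\mu}{w}+\int\kl{\mu_\nu}{\nu}\,\lambda_\mu(\rd\nu)\,.
\end{equation}
If almost every component satisfies $\LSI(C)$, then
\begin{equation}\label{eq:reweighted}
\int\kl{\mu_\nu}{\nu}\,\lambda_\mu(\rd\nu)=\int\Ent_\nu(f)\,w(\rd\nu)\le C\,\FI\mu\pi\,.
\end{equation}
This is the reweighted inequality of~\cite{NW}. To justify applying $\LSI(C)$ to $\sqrt f$, approximate $\sqrt f$ in $H^1(\pi)$ by test functions with summable errors; these converge in $H^1(\nu)$ for almost every $\nu$.

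\paragraph{Entropy bounds.} Identifying $\nu$ with its Lebesgue density, let $h(\nu)=-\int\nu\log\nu\dd x$ and $S(\nu)=\int|\nabla\sqrt\nu|^2\dd x$, and let $\sigma_\nu^2$ be the variance per coordinate. Let $h_0$ be the entropy of the standard Gaussian. Stam's inequality~\cite{Stam} and the maximum entropy property of Gaussians read
\begin{equation}\label{eq:stam}
h_0-\tfrac d2\log\bigl(4S(\nu)/d\bigr)\le h(\nu)\le h_0+\tfrac d2\log\sigma_\nu^2\,.
\end{equation}
If $\mu=\int\nu\,\lambda(\rd\nu)$ has finite variance and $\bar S:=\int S\dd\lambda<\infty$, Jensen's inequality therefore gives
\begin{equation}\label{eq:info}
\int\kl\nu\mu\,\lambda(\rd\nu)=h(\mu)-\int h\dd\lambda\le\frac d2\log\frac{4\sigma_\mu^2\bar S}{d}\,.
\end{equation}

\subsection{Prior work}
A decomposition into components satisfying a functional inequality is the starting hypothesis in analyses of tempering~\cite{GLR}, data-based initialization~\cite{KLV,HMRW,GHKO}, sampling from warm starts~\cite{LS}, and other Markov chains with mixture targets~\cite{Qin}. Such decompositions have been constructed for low-temperature potentials~\cite{MS} and for Ising models of approximately low rank~\cite{KLV}. Stochastic localization decomposes an arbitrary measure at a controlled cost in information, but in that generality it bounds only the average covariance of the components~\cite{Eldan20}. Approximately stationary laws of slowly mixing chains are studied directly in~\cite{LMRRW}.

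Two earlier ideas are closest to Theorem~\ref{thm:main}. Austin~\cite{Austin18} splits a measure whenever a concentration inequality fails and tracks the decrease in dual total correlation. Anantharam, Gohari, Kamath and Nair~\cite{AGKN} show that a strong data processing inequality holds at an input law exactly when a difference of entropies touches its convex envelope there. We use a convex envelope to carry out all of the splittings at once, which is why no error term appears. The result may be viewed as an entropic form of expander decomposition~\cite{KVV}. Since the pieces may overlap, it avoids the quadratic loss in Cheeger's inequality.

A defective log-Sobolev inequality is equivalent to hyperboundedness of the semigroup~\cite{Gross}. Miclo~\cite{Miclo} proved the conjecture of Simon and H\o egh-Krohn~\cite{SHK} that hyperboundedness and ergodicity imply a spectral gap, using higher-order Cheeger inequalities~\cite{LOT}. The gap cannot be bounded in terms of $C$ and $D$, as two distant Gaussians show. Theorem~\ref{thm:finite} identifies the structure that these two constants do control. Its proof first finds well-connected cores and then distributes the remaining mass, a plan used by Oveis Gharan and Trevisan~\cite{OT} to partition graphs into expanders. It also uses the dyadic truncation method of~\cite{BCLS,BR}.

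\subsection{Notation}
The space $\cP(\RR^d)$ of Borel probability measures carries the weak topology. For $f\ge0$ we write $\Ent_\nu(f)=\int f\log(f/\int f\dd\nu)\dd\nu$. The norm of $L^2(\pi)$ is $\|\cdot\|$. The letter $K$ denotes a universal constant that may change from line to line, and $a\lesssim b$ means $a\le Kb$.

\section{Main results}\label{sec:main}
Call a decomposition \emph{$C$-optimal} if it maximizes $I(w)-CJ(w)$ among decompositions of finite energy. Such a decomposition extracts as much information from $\pi$ as it can when energy has price $C$.

\begin{theorem}\label{thm:main}
Let $\pi$ satisfy Assumption~\ref{assume:main} and let $C>0$. A $C$-optimal decomposition exists, and every $C$-optimal $w$ has the following properties.
\begin{enumerate}
\item For $w$-almost every $\nu$, the measure $\nu$ satisfies $\LSI(C)$.
\item $CJ(w)\le I(w)<\infty$.
\item If $\int|\nabla V|^2\dd\pi\le\beta d$ and $\beta\ge4/C$, then $I(w)\le d\log(\beta\sigma_\pi^2)$.
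\end{enumerate}
\end{theorem}

The reason for the first property is that a function violating $\LSI(C)$ tells us how to split a component at a profit.

\begin{proof}
Define $\Psi(\nu)=CS(\nu)+h(\nu)$ if $S(\nu)<\infty$, and $\Psi(\nu)=\infty$ otherwise. By~\eqref{eq:stam}, there is a constant $c=c(C,d)$ such that
\begin{equation}\label{eq:coercive}
\Psi\ge\tfrac C2S-c\,.
\end{equation}

We claim that $\Psi$ is lower semicontinuous. Let $\nu_k\to\nu$ weakly with $\Psi(\nu_k)$ bounded. By~\eqref{eq:coercive}, $\sqrt{\nu_k}$ is bounded in $H^1(\RR^d)$. By Rellich's theorem and tightness, a subsequence converges to $\sqrt\nu$ almost everywhere and in $L^2$. By Sobolev's inequality it also converges in $L^{2+\delta}$ for some $\delta>0$. Hence $\int(\nu_k\log\nu_k)_+\to\int(\nu\log\nu)_+$. Fatou's lemma handles the negative part of $\nu_k\log\nu_k$, and weak convergence in $H^1$ handles $S$. This proves the claim.

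The decompositions of $\pi$ form a closed set, which is tight because its elements share a barycenter. So $\int\Psi\dd w$ attains its minimum on this set, and the minimum is at most $\Psi(\pi)<\infty$. If $\int\Psi\dd w<\infty$, then $J(w)<\infty$, by~\eqref{eq:coercive} and the bound $\FI\nu\pi\le2S(\nu)+\frac12\int|\nabla V|^2\dd\nu$. Conversely, if $J(w)<\infty$, then~\eqref{eq:ims} with $g=e^{-V/2}$ gives
\begin{equation}\label{eq:S}
\int S\dd w=S(\pi)+J(w)\,.
\end{equation}
By~\eqref{eq:info}, $I(w)$ is then finite and $\int\Psi\dd w=\Psi(\pi)+CJ(w)-I(w)$. The minimizers are therefore exactly the $C$-optimal decompositions. Comparing one of them with the trivial decomposition $\delta_\pi$ proves the second property.

For the first property, fix $g\in C_c^\infty$ with $|g|\le1$ and fix $\ep\in(0,1)$. Let $B$ be the Borel set of measures $\nu$ for which
\[
(1-\ep)\Ent_\nu(g^2)>C\int|\nabla g|^2\dd\nu\,.
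\]
Split every $\nu\in B$ along $\sqrt\ep\,g$. By~\eqref{eq:split_fi} and~\eqref{eq:split_kl}, the new decomposition has finite energy, and $I-CJ$ increases by at least
\[
\ep\int_B\Bigl(\Ent_\nu(g^2)-\frac{C}{1-\ep}\int|\nabla g|^2\dd\nu\Bigr)\,w(\rd\nu)\,.
\]
The integrand is positive, so optimality forces $w(B)=0$. Now let $\ep\to0$ along a sequence and let $g$ range over a countable dense set.

Finally, $4S(\pi)=\int|\nabla V|^2\dd\pi\le\beta d$. Combining~\eqref{eq:info}, \eqref{eq:S} and the second property,
\[
I(w)\le\frac d2\log\Bigl(\beta\sigma_\pi^2\Bigl(1+\frac{4J(w)}{\beta d}\Bigr)\Bigr)\le\frac d2\log(\beta\sigma_\pi^2)+\frac{2I(w)}{\beta C}\,.
\]
Since $\beta C\ge4$, the third property follows.
\end{proof}

\begin{remark}\label{rmk:sharp}
The order $d/C$ of the energy cannot be improved. Take $\pi=\cN(0,CI)$ and $\beta=4/C$, so that the theorem gives $J(w)\le(d/C)\log4$. Any $\nu$ satisfying $\LSI(C)$ has $\sigma_\nu^2\le C/2$, and so $S(\nu)\ge d/(2C)$ by~\eqref{eq:stam}. By~\eqref{eq:S}, every decomposition of $\pi$ into such measures has $J(w)\ge d/(4C)$.
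\end{remark}

The third property is only a worst-case bound. In fact optimal decompositions are nearly as small as possible for every $\pi$. Let $I_\star(C)$ be the infimum of $I(w)$ over decompositions into measures satisfying $\LSI(C)$, and let
\[
\Delta(C):=\sup\{I(w)-CJ(w):J(w)<\infty\}\,.
\]
Thus $\Delta(C)$ is the smallest defect with which~\eqref{eq:intro_lsi} holds on average over every decomposition of $\pi$.

\begin{theorem}\label{thm:converse}
Let $\pi$ satisfy Assumption~\ref{assume:main} and let $0<C<C'$. Then
\begin{equation}\label{eq:duality}
\Delta(C)\le I_\star(C)\qquad\text{and}\qquad I_\star(C')\le\frac{C'}{C'-C}\,\Delta(C)\,.
\end{equation}
If \eqref{eq:intro_rw} holds with $\cC$ the convex hull of arbitrary probability measures $q_1,\dots,q_m$, then $\Delta(C)\le\log m$. In that case $\pi$ has a decomposition $w$ into measures satisfying $\LSI(2C)$ with $I(w)\le2\log m$.
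\end{theorem}

\begin{proof}
Let $w$ be a decomposition into measures satisfying $\LSI(C)$, and let $v$ be any decomposition of finite energy. Integrating~\eqref{eq:chain} and~\eqref{eq:reweighted} against $v(\rd\mu)$ gives
\[
I(v)\le CJ(v)+\int\kl{\lambda_\mu}{w}\,v(\rd\mu)\,.
\]
Draw $U\sim v$, then $X\sim U$, then $\Theta\sim f_\nu(X)\,w(\rd\nu)$. The last integral is the mutual information between $U$ and $\Theta$. By data processing it is at most the mutual information between $X$ and $\Theta$, which is $I(w)$. This proves the first inequality.

For the second, let $w$ be $C'$-optimal. By Theorem~\ref{thm:main}, its components satisfy $\LSI(C')$, and
\[
I(w)\le CJ(w)+\Delta(C)\le\frac{C}{C'}I(w)+\Delta(C)
\]
with $I(w)$ finite.

Now assume~\eqref{eq:intro_rw}, and put $\bar q=\frac1m\sum_iq_i$. Every element of $\cC$ is at most $m\bar q$, so $\kl\nu{\bar q}\le C\,\FI\nu\pi+\log m$ for all $\nu$. For any decomposition $w$ it follows that
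\[
I(w)\le I(w)+\kl\pi{\bar q}=\int\kl\nu{\bar q}\,w(\rd\nu)\le CJ(w)+\log m\,.\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:sampling}
A standard sampling argument~\cite{Wyner,Austin18} turns information into a number of components, at the cost of an error in total variation. Let $T=e^{2(I(w)+1)/\ep}$. The part of $f_\nu$ on $\{f_\nu>T\}$ has $(\pi\otimes w)$-integral at most $\ep/2$, and the remaining part has second moment at most $T$. For $N\ge T/\ep^2$ independent draws $\nu_i\sim w$, we get $\E\|\frac1N\sum_if_{\nu_i}-1\|_{L^1(\pi)}\le\ep+\sqrt{T/N}\le2\ep$. So $\pi$ is within $\ep$ in total variation of a mixture of $N$ components. In Theorem~\ref{thm:converse}, $N$ is polynomial in $m$ for fixed $\ep$.
\end{remark}

The construction also works for Glauber dynamics. Let $\mathcal A$ be a finite set. For probability measures $\mu\ll\nu$ on $\mathcal A^n$, the role of Fisher information is played by
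\[
\GI\mu\nu:=\sum_{i=1}^n\E_{X\sim\mu}\,\kl{\mu(\cdot\mid X_{-i})}{\nu(\cdot\mid X_{-i})}\,.
\]
The measure $\nu$ satisfies \emph{approximate tensorization of entropy} with constant $C$ if $\kl\mu\nu\le C\,\GI\mu\nu$ for all $\mu\ll\nu$. Product measures have $C=1$. The property implies the modified log-Sobolev inequality, and it implies that each Glauber update contracts relative entropy by the factor $1-\frac1{Cn}$; see~\cite{CMT}. Write $H$ for Shannon entropy and $H_{\mathrm{loc}}(\nu)=\sum_iH_\nu(X_i\mid X_{-i})$. The \emph{dual total correlation} $\DTC:=H-H_{\mathrm{loc}}$ is nonnegative by Han's inequality.

\begin{theorem}\label{thm:product}
Let $\pi$ be any probability measure on $\mathcal A^n$ and let $C>1$. Then $\pi$ is a finite mixture $\sum_jw_j\nu_j$ of measures satisfying approximate tensorization of entropy with constant $C$, and
\begin{equation}\label{eq:product}
C\sum_jw_j\GI{\nu_j}\pi\le\sum_jw_j\kl{\nu_j}\pi\le\frac{C}{C-1}\DTC(\pi)\,.
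\end{equation}
\end{theorem}

\begin{proof}
For any finite mixture $\rho=\sum_jw_j\nu_j$, the chain rule gives
\begin{equation}\label{eq:discrete_chain}
\begin{aligned}
\textstyle\sum_jw_j\kl{\nu_j}\rho&=H(\rho)-\textstyle\sum_jw_jH(\nu_j)\,,\\
\textstyle\sum_jw_j\GI{\nu_j}\rho&=H_{\mathrm{loc}}(\rho)-\textstyle\sum_jw_jH_{\mathrm{loc}}(\nu_j)\,.
\end{aligned}
\end{equation}
The function $H-CH_{\mathrm{loc}}$ is continuous on the simplex. By compactness and Carath\'eodory's theorem, some finite mixture with barycenter $\pi$ minimizes its average.

Let $\nu$ be a component of positive weight and let $\mu\ll\nu$. For small $\ep>0$ we can write $\nu=\ep\mu+(1-\ep)\nu'$ with $\nu'$ a probability measure, and $\GI{\nu'}\nu\le n\,\kl{\nu'}\nu=O(\ep^2)$. This split cannot lower the average, so~\eqref{eq:discrete_chain} gives
\[
\ep\,\kl\mu\nu\le C\ep\,\GI\mu\nu+O(\ep^2)\,.
\]
Dividing by $\ep$ and letting $\ep\to0$ proves approximate tensorization.

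Write $I=\sum_jw_j\kl{\nu_j}\pi$ and $J=\sum_jw_j\GI{\nu_j}\pi$. Comparison with the trivial mixture gives $CJ\le I$. Hence, by~\eqref{eq:discrete_chain} and Han's inequality,
\[
(1-1/C)\,I\le I-J=\DTC(\pi)-\sum_jw_j\DTC(\nu_j)\le\DTC(\pi)\,.\qedhere
\]
\end{proof}

The upper bound in~\eqref{eq:product} is sharp up to the factor $C/(C-1)$. If $\pi$ is uniform on a code of minimum distance at least two, the components must be point masses, and the information equals $\DTC(\pi)$.

\begin{remark}
Let $W_1$ be the transport distance for the Hamming metric. For fixed $r,\ep>0$ and large $n$, Austin~\cite[Section~7]{Austin18} writes all but an $\ep$ fraction of $\pi$ as a mixture of $e^{O_{r,\ep}(1+\DTC(\pi))}$ measures $\nu$ satisfying
\[
W_1(\mu,\nu)\le rn+\frac Kr\,\kl\mu\nu\qquad\forall\mu\,.
\]
This controls only deviations of order $n$. It holds, for instance, for the uniform measure on binary strings of even parity, on which Glauber dynamics cannot move. By Herbst's argument~\cite[Chapters~4 and~6]{BLM}, the components in Theorem~\ref{thm:product} satisfy $W_1(\mu,\nu)^2\le\frac{Cn}2\kl\mu\nu$. For $C=2$ this is Austin's inequality for all $r$ simultaneously, and in addition the components mix rapidly. By Remark~\ref{rmk:sampling}, $e^{O_\ep(1+\DTC(\pi))}$ of them approximate $\pi$ within $\ep$.
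\end{remark}

Gibbs measures whose Hamiltonians have gradients of low complexity are known to be mixtures of measures that are close to products in transport distance~\cite{Eldan18,Austin19}. They are also mixtures of rapidly mixing measures. For $\phi:\{\pm1\}^n\to\RR$, let $\nabla\phi$ be the gradient of its multilinear extension.

\begin{corollary}
Let $\pi\propto e^\phi$ on $\{\pm1\}^n$, and suppose that $\{\nabla\phi(x):x\in\{\pm1\}^n\}$ is covered by $N$ balls of radius $\delta$ in $\ell_1$. Then $\pi$ has a decomposition with information at most $2\log N+4\delta$ whose components satisfy approximate tensorization of entropy with constant $2$.
\end{corollary}
\begin{proof}
We bound $\DTC(\pi)$ in the manner of~\cite{Austin19}. Let $\xi_v(x)=\prod_ie^{v_ix_i}/(2\cosh v_i)$, so that $\prod_i\pi(x_i\mid x_{-i})=\xi_{\nabla\phi(x)}(x)$. Each $\xi_v$ is a probability measure, and $\log\xi_v(x)$ is $2$-Lipschitz in $v$ for the $\ell_1$ norm. By Jensen's inequality,
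\[
\DTC(\pi)=\E_\pi\log\frac{\xi_{\nabla\phi(X)}(X)}{\pi(X)}\le\log\sum_x\xi_{\nabla\phi(x)}(x)\le\log N+2\delta\,.
\]
Apply Theorem~\ref{thm:product} with $C=2$.
\end{proof}

\section{Metastability and the structure of approximately stationary measures}\label{sec:meta}
We return to the meaning of a Fisher information bound. A measure $f\pi$ with small Fisher information is metastable. Indeed, if $(X_t)$ is the stationary diffusion and $P_t$ is its semigroup, convexity gives
\[
\bigl\|\sqrt{P_tf}-\sqrt f\bigr\|^2\le\E\bigl(\sqrt f(X_t)-\sqrt f(X_0)\bigr)^2\le2t\,\cE(\sqrt f)\,.
\]
So a $w$-typical component in Theorem~\ref{thm:main} persists for a time of order at least $C/d$, up to a logarithm.

This alone does not describe the output $\mu$ of an algorithm run from a cold start. That measure may live on components of exponentially small weight, about which an average under $w$ says nothing. The next theorem shows that an optimal decomposition is good for every $\mu$ at once.

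\begin{theorem}\label{thm:meta}
Let $\pi$ satisfy Assumption~\ref{assume:main}, with $V\in C^2$ and $\Delta V\le\beta d$. Let $C\ge2/\beta$ and let $w$ be $C$-optimal. For every $\mu$ with finite variance and finite Fisher information, the representation $\mu=\int\mu_\nu\,\lambda_\mu(\rd\nu)$ in~\eqref{eq:weights} satisfies
\begin{align}
\int\kl{\mu_\nu}{\nu}\,\lambda_\mu(\rd\nu)&\le C\,\FI\mu\pi\,,\label{eq:meta1}\\
\FI\mu\pi\le\int\FI{\mu_\nu}\pi\,\lambda_\mu(\rd\nu)&\le4\,\FI\mu\pi+\frac dC\log(2\beta\sigma_\mu^2)\,.\label{eq:meta2}
\end{align}
In particular, the reweighted mixture $\tilde\pi=\int\nu\,\lambda_\mu(\rd\nu)$ satisfies $\kl\mu{\tilde\pi}\le C\,\FI\mu\pi$.
\end{theorem}

Thus $\mu$ has small Fisher information precisely when it is a mixture of pieces that are, on average, nearly stationary and close to the fixed log-Sobolev components of $\pi$. The choice $C=\sqrt{d/\ep}$ gives the statement in the introduction.

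\begin{proof}
Inequality~\eqref{eq:meta1} is~\eqref{eq:reweighted}, and the last claim follows by convexity of relative entropy. Write $\mu=f\pi$, and let $J_\mu$ be the middle term of~\eqref{eq:meta2}. Applying~\eqref{eq:ims} with $g=\sqrt f$ gives
\begin{equation}\label{eq:Jmu}
J_\mu=\FI\mu\pi+\int e\dd\mu\,,
\end{equation}
which proves the lower bound. For the upper bound we may assume that $f$ is bounded. Indeed, for the measures proportional to $\min(f,k)\pi$, both terms in~\eqref{eq:Jmu} and the variance converge as $k\to\infty$. For bounded $f$ we have $J_\mu<\infty$.

We test optimality by adding $\mu$ as a new component. For small $\ep>0$, let $w_\ep$ be the decomposition obtained by normalizing the pieces in
\[
\pi=\ep\mu+\int(1-\ep f)\nu\;w(\rd\nu)\,.
\]
By~\eqref{eq:ims} with $g=\sqrt{1-\ep f}$, for which $\cE(g)=O(\ep^2)$,
\[
J(w_\ep)=J(w)+\ep\,\FI\mu\pi-\ep\int e\dd\mu+O(\ep^2)\,.
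\]
Next, $\Ent_\pi\bigl((1-\ep f)f_\nu\bigr)=\int(1-\ep f)f_\nu\log f_\nu\dd\pi+\Ent_\nu(1-\ep f)$. Dropping the last term,
\[
I(w_\ep)\ge I(w)+\ep\,\kl\mu\pi-\ep\iint ff_\nu\log f_\nu\dd\pi\,w(\rd\nu)\,.
\]
Put $I_\mu=\int\kl{\mu_\nu}\mu\,\lambda_\mu(\rd\nu)$. Since $\rd\mu_\nu/\rd\mu=f_\nu/t_\nu$, the double integral equals $I_\mu+\kl{\lambda_\mu}w$, which is at most $I_\mu+\kl\mu\pi$ by~\eqref{eq:chain}. Hence $I(w_\ep)\ge I(w)-\ep I_\mu$. Using the optimality of $w$ and letting $\ep\to0$, we obtain $\int e\dd\mu\le\FI\mu\pi+I_\mu/C$, that is,
\begin{equation}\label{eq:uniform}
J_\mu\le2\,\FI\mu\pi+I_\mu/C\,.
\end{equation}

It remains to bound $I_\mu$. For $g\in C_c^\infty$, integration by parts gives
\[
\int\bigl|\nabla(ge^{-V/2})\bigr|^2\dd x=\cE(g)+\int g^2\bigl(\tfrac12\Delta V-\tfrac14|\nabla V|^2\bigr)\dd\pi\,.
\]
By density, $S(\rho)\le\FI\rho\pi+\beta d/2$ for every probability measure $\rho$. Applying this to each $\mu_\nu$ in~\eqref{eq:info},
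\[
I_\mu\le\frac d2\log\Bigl(2\beta\sigma_\mu^2\Bigl(1+\frac{2J_\mu}{\beta d}\Bigr)\Bigr)\le\frac d2\log(2\beta\sigma_\mu^2)+\frac{J_\mu}\beta\,.
\]
Substitute into~\eqref{eq:uniform} and use $\beta C\ge2$.
\end{proof}

\section{Finite mixtures and a characterization of defective log-Sobolev inequalities}\label{sec:finite}
In this section $V$ need only be continuous. We consider the inequality
\begin{equation}\label{eq:defective}
\kl\mu\pi\le C\,\FI\mu\pi+D\qquad\forall\mu\in\cP(\RR^d)\,.
\end{equation}

\begin{theorem}\label{thm:finite}
There is a universal constant $K$ such that the following hold for all $d\ge1$, $C>0$ and $D\ge1$.
\begin{enumerate}
\item If $\pi=\sum_jw_j\pi_j$, where every $w_j\ge e^{-D}$ and every $\pi_j$ satisfies $\LSI(C)$, then~\eqref{eq:defective} holds.
\item If \eqref{eq:defective} holds, then $\pi=\sum_jw_j\pi_j$, where every $w_j\ge e^{-KD}$ and every $\pi_j$ satisfies $\LSI(KCD^2)$.
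\end{enumerate}
\end{theorem}

The first statement is contained in~\cite{NW}: it follows from~\eqref{eq:chain} and~\eqref{eq:reweighted}, because $\kl{\lambda_\mu}w\le D$. The second gives an exact converse to the reweighted inequality. Suppose that~\eqref{eq:intro_rw} holds for some representation of $\pi$ as a mixture of arbitrary measures with weights at least $1/m$, where $m\ge3$. Then~\eqref{eq:defective} holds with $D=\log m$, and so $\pi$ is a mixture of at most $m^K$ measures satisfying $\LSI(KC\log^2m)$.

The number of components must be exponential in $D$, as $\lfloor e^D\rfloor$ distant Gaussians show. We do not know whether the factor $D^2$ is needed. No such factor appears when size is measured by information, by~\eqref{eq:duality} and the bound $\Delta(C)\le D$.

\begin{corollary}
Let $\gamma$ be the standard Gaussian measure and let $\pi=e^{-U}\gamma$, where $U$ is $R$-Lipschitz and $R\ge1$. Then $\pi$ is a mixture of at most $e^{KR^2}$ measures satisfying $\LSI(KR^4)$. This applies to every mixture of Gaussians $\cN(y,I)$ with $|y|\le R$.
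\end{corollary}
\begin{proof}
Gaussian concentration and $\int e^{-U}\dd\gamma=1$ give $\int U\dd\gamma\le R^2/2$, and then $\log\int e^U\dd\gamma\le R^2$. By the variational formula for entropy and the Gaussian log-Sobolev inequality,
\[
\kl\mu\pi=\kl\mu\gamma+\int U\dd\mu\le2\,\kl\mu\gamma+R^2\le4\,\FI\mu\gamma+R^2\,.
\]
Since $\FI\mu\gamma\le2\,\FI\mu\pi+R^2/2$, inequality~\eqref{eq:defective} holds with $C=8$ and $D=3R^2$. For a Gaussian mixture with mixing law $\rho$, the function $-U(x)=\log\int e^{\langle x,y\rangle-|y|^2/2}\rho(\rd y)$ is $R$-Lipschitz.
\end{proof}

The rest of the section proves the second statement of Theorem~\ref{thm:finite}. After a dilation we may take $C=1$, so that
\begin{equation}\label{eq:defective1}
\Ent_\pi(F^2)\le\cE(F)+D\|F\|^2\qquad\forall F\in H^1(\pi)\,.
\end{equation}
We first pack log-Sobolev ``cores'' underneath $\pi$ until the diffusion cannot avoid them. We then share out the rest of $\pi$, roughly according to which core the diffusion meets first.

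We begin with the truncation estimates. Given an absolutely continuous probability measure $\nu$ and a nonnegative $g\in L^2(\nu)\cap H^1_{\mathrm{loc}}$, define for $k\in\mathbb Z$
\[
m_k=\nu(g>2^k)\,,\qquad\ell_k=m_k\log(e/m_k)\,,\qquad g_k=\min\{(2^{-k}g-1)_+,1\}\,.
\]
Then $\sum_k4^k|\nabla g_k|^2=|\nabla g|^2$ almost everywhere. Call $k$ \emph{regular} if $m_{k+1}\ge m_k/64>0$. For regular $k$ we have $m_k/64\le\int g_k^2\dd\nu\le m_k$.

\begin{lemma}\label{lem:levels}
We have $\int g^2\dd\nu\lesssim\sum_{k\text{ regular}}4^km_k$. If $g$ is bounded, then also $\Ent_\nu(g^2)\lesssim\sum_{k\text{ regular}}4^k\ell_k$.
\end{lemma}
\begin{proof}
The sum $\sum_k4^km_k$ lies between $\frac13\int g^2\dd\nu$ and $\frac43\int g^2\dd\nu$. On the set $\{2^k<g\le2^{k+1}\}$ we have $g^2/\int g^2\dd\nu\le4/m_k$, so $\Ent_\nu(g^2)\le8\sum_k4^k\ell_k$. The latter sum is finite if $g$ is bounded. Let $x_k$ denote either $m_k$ or $\ell_k$. Then $x_{k+1}\le x_k$ for all $k$, and $x_{k+1}\le x_k/8$ if $k$ is not regular. Therefore
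\[
\sum_k4^kx_k=\sum_k4^{k+1}x_{k+1}\le\frac12\sum_k4^kx_k+4\sum_{k\text{ regular}}4^kx_k\,,
\]
and both claims follow.
\end{proof}

The cores come from a variant of the variational problem in Section~\ref{sec:main}, with a small penalty that keeps the density bounded.

\begin{lemma}\label{lem:core}
Let $\Omega$ be a Borel set. Suppose that some nonzero $g\in H^1(\pi)$ vanishes off $\Omega$ and has $\cE(g)\le D\|g\|^2$. Then there is a nonnegative $u\in H^1(\pi)$, vanishing off $\Omega$, such that
\begin{enumerate}
\item $u^2\le1/2$ and $\|u\|^2\ge e^{-KD}$;
\item the probability measure proportional to $u^2\pi$ satisfies $\LSI(K)$;
\item $\cE(u,u\varphi)\le KD\int u^2\varphi\dd\pi$ for every bounded Lipschitz $\varphi\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=1/800$. For probability measures $\nu\ll\pi$ concentrated on $\Omega$ and with bounded density, set $B(\nu)=\log\|\rd\nu/\rd\pi\|_\infty$ and
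\[
\Phi(\nu)=2\,\FI\nu\pi-\kl\nu\pi+\eta B(\nu)\,.
\]
We may assume that $g\ge0$. By Lemma~\ref{lem:levels} for the measure $\pi$, some regular $k$ has $\cE(g_k)\lesssim Dm_k$. The measure $\nu_0\propto g_k^2\pi$ then has $\FI{\nu_0}\pi\lesssim D$ and $B(\nu_0)\le\log(64/m_k)\le\kl{\nu_0}\pi+\log64$. So $\Phi(\nu_0)\lesssim D$. On the other hand, \eqref{eq:defective1} gives $\Phi(\nu)\ge\FI\nu\pi+\eta B(\nu)-D$ for all $\nu$.

Along a minimizing sequence, the square roots of the densities are therefore bounded in $H^1(\pi)$ and in $L^\infty$, and a subsequence converges almost everywhere. The relative entropies converge, and the other two terms of $\Phi$ are lower semicontinuous. Hence a minimizer $\nu=v^2\pi$ exists, with $v\ge0$ and
\begin{equation}\label{eq:core_bounds}
\cE(v)+B(\nu)\lesssim D\,.
\end{equation}
Take $u=v/(\sqrt2\,\|v\|_\infty)$. The first claim follows.

For the third claim, compare $\nu$ with $\nu_\ep\propto v_\ep^2\pi$, where $v_\ep=(1-\ep\varphi)v$. For small $\ep\ge0$ we have $\|v_\ep\|_\infty\le\|v\|_\infty$, and so
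\[
\Phi(\nu)\le\Phi(\nu_\ep)\le\frac{2\cE(v_\ep)-\Ent_\pi(v_\ep^2)}{\|v_\ep\|^2}+\eta B(\nu)-\eta\log\|v_\ep\|^2\,,
\]
with equality at $\ep=0$. The derivative of the right side at $0$ is therefore nonnegative, which reads
\[
4\,\cE(v,v\varphi)\le\int v^2\varphi\,\bigl(4\cE(v)+2\log v^2-2\,\kl\nu\pi+2\eta\bigr)\dd\pi\,.
\]
By~\eqref{eq:core_bounds}, the factor in parentheses is at most $KD$.

For the second claim, now let $g\ge0$ be any bounded Lipschitz function with $\nu(g>0)\le1/2$, and define its levels with respect to $\nu$. For regular $k$, split $\nu$ along $g_k/\sqrt2$. The weight $t$ of the first piece lies in $[m_k/128,m_k]$. The average of $B$ over the two pieces exceeds $B(\nu)$ by at most $t\log\frac1t+(1-t)\log\frac1{1-t}\le\ell_k$. Also, since $g_k$ vanishes outside a set of measure $m_k\le1/2$,
\[
\Ent_\nu(g_k^2/2)\ge t\log(1/m_k)\ge\ell_k/400\,.
\]
Neither piece has a smaller value of $\Phi$ than $\nu$. So~\eqref{eq:split_fi} and~\eqref{eq:split_kl} yield
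\[
2\int|\nabla g_k|^2\dd\nu\ge\ell_k/400-\eta\ell_k=\ell_k/800\,.
\]
Multiplying by $4^k$, summing, and using Lemma~\ref{lem:levels},
\[
\int g^2\dd\nu+\Ent_\nu(g^2)\lesssim\int|\nabla g|^2\dd\nu\,.
\]
For an arbitrary bounded Lipschitz $g$ with median $c$, apply this to $(g-c)_+$ and $(g-c)_-$. Subadditivity of $\Ent_\nu$ and~\eqref{eq:rothaus} then give $\LSI(K)$.
\end{proof}

\begin{lemma}\label{lem:pack}
There are nonnegative functions $a_1,\dots,a_M$ with $A:=\sum_ja_j\le1$ such that $\int a_j\dd\pi\ge e^{-KD}$, each probability measure proportional to $a_j\pi$ satisfies $\LSI(K)$, and
\begin{equation}\label{eq:cover}
\|F\|^2\le K_1\Bigl(\frac{\cE(F)}{4D}+\int AF^2\dd\pi\Bigr)\qquad\forall F\in H^1(\pi)\,,
\end{equation}
where $K_1\ge1$ is universal. In particular, $M\le e^{KD}$.
\end{lemma}
\begin{proof}
Start with $A=0$. As long as $\Omega=\{A<1/2\}$ satisfies the hypothesis of Lemma~\ref{lem:core}, take the resulting function $u_j$ and add $a_j=u_j^2$ to $A$. The hypothesis holds at the first step, with $g=1$. We always have $A\le1$, so the procedure stops after at most $e^{KD}$ steps. At that point, $D\|G\|^2\le\cE(G)$ for every $G\in H^1(\pi)$ that vanishes on $\{A\ge1/2\}$.

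By density, it suffices to prove~\eqref{eq:cover} for bounded Lipschitz $F$. Put $Q=\sum_j|\nabla u_j|^2$, so that $|\nabla A|\le2\sqrt Q$. Sum the third claim of Lemma~\ref{lem:core} over $j$, with $\varphi=F^2$:
\[
\int F^2Q\dd\pi\le KD\int AF^2\dd\pi+2\int|F|\,|\nabla F|\sqrt Q\dd\pi\,.
\]
By Young's inequality, $\int F^2Q\dd\pi\lesssim\cE(F)+D\int AF^2\dd\pi$. The function $G=(1-2A)_+F$ vanishes on $\{A\ge1/2\}$, and hence
\[
D\|G\|^2\le\cE(G)\le2\cE(F)+32\int F^2Q\dd\pi\lesssim\cE(F)+D\int AF^2\dd\pi\,.
\]
Since $|F|\le|G|+2A|F|$, this proves~\eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Take $a_1,\dots,a_M$ from Lemma~\ref{lem:pack}, and put $\kappa=1/(6K_1)$ and $s=1/D$.

\emph{A partition of unity.} For $p$ in the probability simplex of $\RR^M$, define a second probability vector by
\[
b_j(p)=\frac{(p_j-\frac1{2M})_+}{\sum_i(p_i-\frac1{2M})_+}\,.
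\]
The denominator is at least $1/2$, so $b$ is Lipschitz and $b_j(p)\le2p_j$. On the closed convex set of simplex-valued functions in $L^2(\pi;\RR^M)$, consider the continuous map
\[
p\longmapsto\Bigl((2-\cL)^{-1}\bigl[(2-A-\kappa)p_j+a_j+\kappa b_j(p)\bigr]\Bigr)_{j\le M}\,.
\]
The functions in square brackets are nonnegative and sum to $2$, so the map preserves this set. Its image is bounded in $H^1(\pi)$ and in $L^\infty$, and is therefore relatively compact. By Schauder's theorem there is a fixed point, that is, a simplex-valued weak solution of
\begin{equation}\label{eq:pde}
\cL p_j=Ap_j-a_j+\kappa\bigl(p_j-b_j(p)\bigr)\,,\qquad j\le M\,.
\end{equation}
Define
\[
r_j=\Bigl(p_j-\frac1{4M}\Bigr)_+\,,\qquad\rho_j=a_j+r_j^{1+s}\,,\qquad Z=\sum_j\rho_j\,.
\]
Since $\frac34\le\sum_jr_j\le1$ and $M^s\le e^K$, H\"older's inequality gives $\frac9{16}e^{-K}\le Z\le2$. Our mixture is $w_j\pi_j=(\rho_j/Z)\pi$. Its weights satisfy $w_j\ge\frac12\int a_j\dd\pi$, as required. By Holley--Stroock, it remains to show that the probability measure proportional to $\rho_j\pi$ satisfies $\LSI(KD^2)$. From now on we fix $j$ and drop it from the notation.

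\emph{An energy estimate.} On $\{r>0\}$ we have $p-b\ge\frac1{4M}-3r$. Indeed, if $p\le\frac1{2M}$, then $b=0$. Otherwise $r>\frac1{4M}$ and $p-b\ge-p\ge-2r$. By~\eqref{eq:pde},
\begin{equation}\label{eq:subsolution}
\cL p\ge Ar-a+\frac\kappa{4M}-3\kappa r\qquad\text{on }\{r>0\}\,.
\end{equation}
Let $g$ be bounded and Lipschitz, and put
\[
F=r^{(1+s)/2}g\,,\qquad X=\int_{r>0}r^{s-1}|\nabla r|^2g^2\dd\pi\,,\qquad Y=\int r^{1+s}|\nabla g|^2\dd\pi\,.
\]
For $\delta>0$, define $X_\delta$ and $Y_\delta$ in the same way with powers of $r+\delta$ in place of powers of $r$. Let $\theta=(r+\delta)^s-\delta^s$, which vanishes on $\{r=0\}$. By Young's inequality and the bound $\theta\le(r+\delta)^s$,
\[
\int\theta g^2\cL p\dd\pi=-sX_\delta-2\int\theta g\,\langle\nabla g,\nabla r\rangle\dd\pi\le-\frac s2X_\delta+\frac2sY_\delta\,.
\]
Letting $\delta\to0$ gives
\[
\frac s2X+\int r^sg^2\cL p\dd\pi\le\frac2sY\,.
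\]
In particular $X$ is finite. The functions $(r+\delta)^{(1+s)/2}g$ converge to $F$ and have Dirichlet energy at most $2X_\delta+2Y_\delta$, so $F\in H^1(\pi)$ and $\cE(F)\le2X+2Y$. Inserting~\eqref{eq:subsolution} and using $r^s\le1$, we obtain
\[
\frac{\cE(F)}{4D}+\int AF^2\dd\pi+\frac\kappa{4M}\int r^sg^2\dd\pi\le3DY+\int ag^2\dd\pi+3\kappa\|F\|^2\,.
\]
By~\eqref{eq:cover} and the choice of $\kappa$, the last term is at most half the sum of the first two terms on the left. Absorbing it and using~\eqref{eq:cover} again,
\begin{equation}\label{eq:energy}
\frac{\cE(F)}D+\|F\|^2+\frac1M\int r^sg^2\dd\pi\lesssim DY+\int ag^2\dd\pi\,.
\end{equation}

\emph{The log-Sobolev inequality.} Put $Y'=\int a|\nabla g|^2\dd\pi$, so that $Y+Y'=\int\rho|\nabla g|^2\dd\pi$. By~\eqref{eq:rothaus}, it suffices to consider $g$ with $\int ag\dd\pi=0$ and to show that
\begin{equation}\label{eq:goal}
\int\rho g^2\dd\pi+\int\rho g^2\log\frac{g^2}N\dd\pi\lesssim D^2(Y+Y')\,,\qquad N:=\frac{\int\rho g^2\dd\pi}{\int\rho\dd\pi}\,.
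\end{equation}
The Poincar\'e inequality for the core gives $\int ag^2\dd\pi\lesssim Y'$. So the right side of~\eqref{eq:energy} is at most $KD(Y+Y')$, which bounds the first term $\int ag^2\dd\pi+\|F\|^2$ of~\eqref{eq:goal}.

For the second term, we treat the two parts of $\rho$ separately. Since $\rho\le2$, we have $2N\ge\int ag^2\dd\pi+\|F\|^2$. The log-Sobolev inequality for the core gives
\[
\int ag^2\log\frac{g^2}N\dd\pi\le KY'+\Bigl(\int ag^2\dd\pi\Bigr)\log\frac2{\int a\dd\pi}\lesssim DY'\,.
\]
For the other part, use~\eqref{eq:defective1} and the bound $\log\frac1r\le\log(4M)+\frac1{4Mr}$:
\begin{align*}
\int r^{1+s}g^2\log\frac{g^2}N\dd\pi
&\le\Ent_\pi(F^2)+\|F\|^2\log2+2\int_{r>0}F^2\log\frac1r\dd\pi\\
&\lesssim\cE(F)+D\|F\|^2+\frac1M\int r^sg^2\dd\pi\,.
\end{align*}
By~\eqref{eq:energy}, this is at most $KD^2(Y+Y')$. This proves~\eqref{eq:goal} and the theorem.
\end{proof}

\end{document}
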